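\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Prob{\operatorname{Prob}}
\newcommand\fl[1]{\lfloor #1\rfloor}

\begin{document}

\title{The embedding dimension of Stein manifolds with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act holomorphically on a Stein manifold $X$ of
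dimension $n$. We bound, in terms of the isotropy representations, the number
of copies of the regular representation of $G$ needed for a proper equivariant
holomorphic embedding of $X$. For every group and all isotropy data, the bound
is optimal to within two copies. For free actions it gives a target of
dimension less than $3n/2+3|G|$. When $G$ has prime order and $n\ge2$, we
determine exactly which representations contain all $n$-dimensional Stein
manifolds with a free $G$-action. These results follow from a $G$-equivariant
version of the embedding theorem of Eliashberg, Gromov, and Sch\"urmann. Its
proof rests on a necessary and sufficient condition for the existence of an
almost proper equivariant holomorphic map to a given representation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The embedding problem for Stein manifolds asks for the smallest Euclidean
space containing every Stein manifold of a given dimension $n$ as a closed
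complex submanifold. Remmert, Narasimhan \cite{Narasimhan1960}, and Bishop
\cite{Bishop1961} showed that $\C^{2n+1}$ suffices. Forster \cite{Forster1970}
found manifolds that do not embed properly in $\C^{\fl{3n/2}}$ and conjectured
that one more dimension is always enough. For $n\ge 2$ this was confirmed by
Eliashberg and Gromov \cite{EliashbergGromov1992} when $n$ is even and by
Sch\"urmann \cite{Schurmann1997} when $n$ is odd. See
\cite[Chap.~9]{Forstneric2017} and \cite{ForstnericSurvey} for the history.

We study the same problem for manifolds with a finite group of symmetries,
which the embedding should turn into linear maps. Existence is not in doubt.
Heinzner \cite{Heinzner1988} settled it for all reductive groups, and for a
finite group $G$ any proper embedding $F:X\to\C^N$ yields the equivariant one
\begin{equation}\label{eq:induced}
	X\longrightarrow \C[G]^N,\qquad x\longmapsto
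	\bigl(F(\gamma^{-1}x)\bigr)_{\gamma\in G},
\end{equation}
where $\C[G]$ is the regular representation. This multiplies the dimension by
$|G|$. In the smooth category the corresponding bound appears in
\cite{Wang2022}, and bounds of Whitney type come from equivariant general
position \cite{Wasserman1969}. An Oka principle for equivariant maps was
established by Kutzschebauch, L\'arusson, and Schwarz \cite{KLS2021}, but it
does not address injectivity or properness. We know of no earlier equivariant
counterpart of the optimal bound $\fl{3n/2}+1$. Theorems \ref{th:regular},
\ref{th:prime}, and \ref{th:general} provide one.

Throughout, $G$ is a finite group. A \emph{Stein $G$-manifold} is a Stein
manifold $X$ of pure dimension $n\ge1$, not necessarily connected, with an
action of $G$ by biholomorphisms. A \emph{$G$-module} is a finite-dimensional
complex representation with an invariant Hermitian norm. We write $X^H$ for
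the fixed point set of a subgroup $H$, and $G_x$ for the stabiliser of $x$.
The conjugacy class of the pair consisting of $G_x$ and the $G_x$-module
$T_xX$ is the \emph{slice type} of $x$. The multiplicity of an irreducible
$H$-module $\chi$ in an $H$-module $E$ is denoted by $m_\chi(E)$. Set
\[
	d(x)=\dim (T_xX)^{G_x}=\dim_x X^{G_x}
\]
and
\begin{equation}\label{eq:mu}
	\mu(X)=\max_{x,\chi}\
	\frac{m_\chi(T_xX)+\fl{d(x)/2}}{[G:G_x]\,\dim\chi},
\end{equation}
where $x$ runs through $X$ and $\chi$ through the irreducible $G_x$-modules
occurring in $T_xX$. For the trivial group, $\mu(X)=\fl{3n/2}$.

\begin{theorem}\label{th:regular}
Let $G$ be a finite group and $X$ a Stein $G$-manifold.
\begin{enumerate}[\rm (a)]
\item For every integer $m\ge\mu(X)+2$ there is a proper $G$-equivariant
holomorphic embedding $X\hookrightarrow\C[G]^m$.
\item There is a Stein $G$-manifold $X'$, all of whose slice types occur in
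$X$, which has no $G$-equivariant holomorphic immersion in $\C[G]^m$ for any
$m<\mu(X)$.
\end{enumerate}
\end{theorem}

For a free action we have $\mu(X)=\fl{3n/2}/|G|$. The factor $|G|$ in
\eqref{eq:induced} is thus replaced by an additive term independent of $n$.

\begin{corollary}\label{cor:free}
An $n$-dimensional Stein manifold with a free $G$-action has a proper
$G$-equivariant holomorphic embedding in a $G$-module of dimension less than
$\fl{3n/2}+3|G|$.
\end{corollary}

For free actions of groups of prime order we can describe all targets.

\begin{theorem}\label{th:prime}
Let $G$ be a group of prime order, $V$ a $G$-module, and $n\ge2$. The
following are equivalent.
\begin{enumerate}[\rm (a)]
\item Every $n$-dimensional Stein manifold with a free $G$-action has a proper
$G$-equivariant holomorphic embedding in $V$.
\item $\dim V\ge\fl{3n/2}+1$ and $\dim V-\dim V^G\ge\fl{n/2}+1$.
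\end{enumerate}
\end{theorem}

The existence statements above are special cases of the next result. For an
integer $e$, put
\[
	q(e)=\max\{2,\fl{e/2}+1\}\ \ \text{if $e\ge0$},
	\qquad q(e)=0\ \ \text{if $e<0$}.
\]
The function $q$ is nondecreasing and satisfies $2q(e)>e$.

\begin{theorem}\label{th:general}
Let $X$ be a Stein $G$-manifold and let $U,W$ be $G$-modules. Assume that the
following hold for every $x\in X$, with $H=G_x$ and $d=d(x)$.
\begin{enumerate}[\rm (a)]
\item $\dim U^H\ge d$ and $\dim W^H\ge q(d)$.
\item For every subgroup $K$ with $H\subsetneq K\subset G$,
\[
	\dim W^H-\dim W^K\ge q\bigl(d-\dim U^H+\dim U^K\bigr).
\]
\item For every nontrivial irreducible $H$-module $\chi$ occurring in $T_xX$,
\[
	m_\chi(W)\ge q(d)+\max\{0,\,m_\chi(T_xX)-m_\chi(U)\}.
\]
\end{enumerate}
Then there is a proper $G$-equivariant holomorphic embedding
$X\hookrightarrow U\oplus W$.
\end{theorem}

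For the trivial group and $n\ge2$, the choice $U=\C^n$, $W=\C^{q(n)}$ gives
the theorem of Eliashberg, Gromov, and Sch\"urmann.

\begin{remark}\label{rem:examples}
Let $n\ge 2$. In many cases Theorem \ref{th:general} gives exactly the
dimension $\fl{3n/2}+1$. For a free action of a cyclic group of any order, take
$U=\C^n$ and $W=\C^{q(n)}$, with a generator acting as multiplication by a
primitive root of unity. For an involution whose fixed point set has pure
dimension $d$ with $2q(d)\le q(n)$, take
\[
	U=\C_+^d\oplus\C_-^{n-d},\qquad
	W=\C_+^{q(d)}\oplus\C_-^{q(n)-q(d)},
\]
where the subscript is the sign by which the involution acts.
\end{remark}

We follow the strategy of \cite{EliashbergGromov1992,Schurmann1997}. One
fixes an almost proper map $f:X\to U$ and then uses the Oka principle to find
a map $g:X\to W$ that removes its double points and its ramification. Here
\emph{almost proper} means that the connected components of preimages of
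compact sets are compact. Without symmetries, $f$ is supplied by Bishop
\cite{Bishop1961}. His construction raises the components of a map to high
powers one by one, and this is not compatible with a general linear action on
the target. We replace it by a general position argument with polynomial
bounds, which works for every module, irreducible or not. Let $\Oscr_G(X,U)$
denote the Fr\'echet space of $G$-equivariant holomorphic maps $X\to U$.

\begin{theorem}\label{th:Bishop}
For a Stein $G$-manifold $X$ and a $G$-module $U$, the following are
equivalent.
\begin{enumerate}[\rm (a)]
\item $\dim U^{G_x}\ge d(x)$ for every $x\in X$.
\item There is an almost proper map in $\Oscr_G(X,U)$.
\item The almost proper maps form a residual subset of $\Oscr_G(X,U)$.
\end{enumerate}
\end{theorem}

We do not determine the best additive constant in Theorem
\ref{th:regular}. Also, Theorem \ref{th:general} needs a splitting of the
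target, so the following is left open for general groups.

\begin{question}
Let $n\ge2$, and let $V$ be a $G$-module with $\dim V\ge\fl{3n/2}+1$ in which
the fixed space of every $\gamma\ne1$ has codimension greater than $n/2$. Does
every $n$-dimensional Stein manifold with a free $G$-action embed properly and
equivariantly in $V$?
\end{question}

Section \ref{sec:prelim} contains the form of the Oka principle that we need.
In Section \ref{sec:tool} we construct equivariant maps that are large on a
separating hypersurface and prove Theorem \ref{th:Bishop}. The general position
and extension lemmas are in Section \ref{sec:lemmas}, and the embedding
theorems, with the examples showing their sharpness, are proved in Section
\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

By Cartan \cite{Cartan1957}, the action of $G_x$ is linear in suitable local
coordinates at $x$, and the quotient of a Stein $G$-manifold is a normal Stein
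space. In particular, $X^H$ is a closed submanifold of $X$, and
\[
	X_H=\{x\in X: G_x=H\}
\]
is open in $X^H$. On each connected component of $X_H$, the number $d(x)$ and
the multiplicities $m_\chi(T_xX)$ are constant.

\begin{lemma}\label{lem:jets}
Let $V$ be a $G$-module and let $x_1,\ldots,x_s\in X$ lie in different orbits.
Given $v_i\in V^{G_{x_i}}$ and $A_i\in\Hom_{G_{x_i}}(T_{x_i}X,V)$, there is
$g\in\Oscr_G(X,V)$ with $g(x_i)=v_i$ and $dg_{x_i}=A_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose a holomorphic map $h:X\to V$ with $1$-jet $|G_{x_i}|^{-1}(v_i,A_i)$ at
each $x_i$ and with vanishing $1$-jet at all other points of these orbits.
Take $g=\sum_{\gamma\in G}\gamma^{-1}\circ h\circ\gamma$.
\end{proof}

We say that a map $a$ from a subset of a space $Y$ to $\C^\ell$ \emph{avoids}
a set $\Sigma\subset Y\times\C^\ell$ if its graph is disjoint from $\Sigma$.
The fibre of $\Sigma$ over $y$ is denoted by $\Sigma_y$. The following is a
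special case of Gromov's Oka principle \cite{Gromov1989}, in the version for
Stein spaces given in \cite[Theorem 6.2.2]{Forstneric2017}. The required
sprays are obtained by composing the flows of the vector fields.

\begin{theorem}\label{th:Oka}
Let $Y$ be a reduced Stein space, $\Sigma\subset Y\times\C^\ell$ a closed
analytic subset containing no fibre $\{y\}\times\C^\ell$, and $Z$ its
complement. Assume that every point of $Y$ has a neighbourhood over which the
tangent spaces to the fibres of $Z\to Y$ are spanned by finitely many complete
holomorphic vector fields tangent to these fibres. Let $C\subset Y$ be compact
and $\Oscr(Y)$-convex. Then every continuous map $Y\to\C^\ell$ which avoids
$\Sigma$ and is holomorphic near $C$ can be approximated uniformly on $C$ by
holomorphic maps $Y\to\C^\ell$ avoiding $\Sigma$.
\end{theorem}

As in \cite{KLS2021,Forstneric2024}, we shall apply the Oka principle on an
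orbit space. Let $B$ be an open ball centred at the origin in a $G$-module
$U\ne0$. Put $Y=B/G$, let $\rho:Y\to\R$ be induced by $v\mapsto|v|^2$, and set
$Y(s)=\{\rho\le s\}$. This set is empty for $s<0$. The next lemma combines
Theorem \ref{th:Oka} with the Morse theory of Stein spaces \cite{Hamm1983}.
Arguments of this kind are used in \cite{EliashbergGromov1992,Schurmann1997}
and \cite[Chap.~9]{Forstneric2017}. We give a proof of the version we need.

\begin{lemma}\label{lem:avoid}
Let $\Sigma\subset Y\times\C^\ell$ be a closed analytic subset whose fibres
are complex cones containing the origin. Assume the following.
\begin{enumerate}[\rm (i)]
\item $\codim\Sigma_y\ge2$ for all $y\in Y$.
\item For every $k\ge1$, the set $\{y\in Y:2\codim\Sigma_y\le k\}$ is covered
by countably many holomorphic images of manifolds of dimension less than $k$.
\end{enumerate}
Let $s_0<s<\sup_Y\rho$ with $s>0$. Then every holomorphic map $a_0$ from a
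neighbourhood of $Y(s_0)$ to $\C^\ell$ which avoids $\Sigma$ can be
approximated uniformly on $Y(s_0)$ by holomorphic maps defined near $Y(s)$ and
avoiding $\Sigma$. In particular, taking $s_0<0$, such maps exist.
\end{lemma}

\begin{proof}
Let $Z=(Y\times\C^\ell)\setminus\Sigma$.

\smallskip
\noindent\textbf{Step 1: Vector fields.}
Fix a point of $Y$. Since $\Sigma$ is closed, there are a Stein neighbourhood
$\Omega$ of this point and a nonempty open set $O\subset\C^\ell$ with
$\Omega\times O\subset Z$. Let $v\in O$. The projectivisation of
$\Sigma|_\Omega$ is proper over $\Omega$ and misses $\Omega\times\{[v]\}$.
By the proper mapping theorem, the image of $\Sigma|_\Omega$ in
$\Omega\times(\C^\ell/\C v)$ is therefore a closed analytic family of cones.
Let $h$ be a holomorphic function on $\Omega\times(\C^\ell/\C v)$ which is
homogeneous in the second variable and vanishes on this image. The vector
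field $hv$ has the complete flow
\[
	(y,a)\longmapsto \bigl(y,a+t\,h(y,a)v\bigr),\qquad t\in\C,
\]
which fixes $\Sigma$ pointwise and hence preserves $Z|_\Omega$.

Let $(y,a)\in Z|_\Omega$. If $v\notin\Sigma_y+\C a$, then
$a\notin\Sigma_y+\C v$. By Cartan's theorem and expansion in homogeneous
terms, some $h$ as above is then nonzero at $(y,a)$. By (i), the set
$\Sigma_y+\C a$ has dimension less than $\ell$, so the vectors $v\in O$
outside it span $\C^\ell$. Thus the fields $hv$ span the vertical tangent
space at every point of $Z|_\Omega$. The locus where a finite subfamily fails
to span defines an analytic subset of $\Omega\times\CP^{\ell-1}$. Near a
compact set, any intersection of analytic sets is a finite intersection. Hence
finitely many of the fields span $\C^\ell$ everywhere on $Z$ over a relatively
compact part of $\Omega$. This verifies the hypothesis of Theorem \ref{th:Oka}.

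\smallskip
\noindent\textbf{Step 2: A stratification.}
The closure of $\Sigma$ in $Y\times\CP^\ell$ is analytic, because its fibres
are cones. Stratify the proper map $Y\times\CP^\ell\to Y$ compatibly with this
closure, the hyperplane at infinity, and the orbit types in $Y$. Thom's first
isotopy lemma (see \cite[Part I, Secs.~1.5 and 1.7]{GoreskyMacPherson1988})
gives closed analytic sets
\[
	\varnothing=Y_{-1}\subset Y_0\subset\cdots\subset Y_{\dim U}=Y
\]
such that each $S_k=Y_k\setminus Y_{k-1}$ is empty or a manifold of pure
dimension $k$, and $Z$ is a topological fibre bundle over each component of
$S_k$. Each component lies in one orbit type and so lifts locally to a
submanifold of $B$. Hence $\rho$ is smooth and strongly plurisubharmonic on
$S_k$.

By (i) and (ii), every component of $S_k$ contains a point $y$ with
$c:=\codim\Sigma_y>k/2$. The space $\C^\ell\setminus\Sigma_y$ is
$(2c-2)$-connected, and $2c-2\ge k-1$. So all fibres of $Z$ over $S_k$ are
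nonempty and $(k-1)$-connected.

\smallskip
\noindent\textbf{Step 3: A continuous extension.}
Choose $s_1\in(s_0,s)$ so that $a_0$ is defined on $Y(s_1)$, and choose
$s_2\in(s,\sup_Y\rho)$ to be a regular value of $\rho$ on every $S_k$. We
extend $a_0|_{Y(s_1)}$ inductively to continuous maps avoiding $\Sigma$ on
\[
	C_k=Y(s_1)\cup\bigl(Y_k\cap Y(s_2)\bigr).
\]
Suppose that this has been done on $C_{k-1}$. By Tietze's theorem the map
extends to a relatively open neighbourhood $\Omega$ of $C_{k-1}$ in $Y(s_2)$,
and it avoids $\Sigma$ there if $\Omega$ is small. Choose a holomorphic map $h$
from a neighbourhood of $Y(s_2)$ to a Euclidean space with $|h|<1$ and with
zero set $Y_{k-1}$. Put
\[
	\psi=\rho+\epsilon\log|h|^2.
\]
If $\epsilon>0$ is small and $\tau>s_1$ is close to $s_1$, then
\[
	C_{k-1}\subset Y(s_2)\cap\{\psi\le\tau\}\subset\Omega.
\]
The set $M=S_k\cap Y(s_2)$ is a manifold with boundary $bM\subset\{\rho=s_2\}$,
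and $M\cap\{\psi\ge\tau\}$ is compact. We may assume that $\tau$ is a regular
value of $\psi|_M$ and of $\psi|_{bM}$. After a small perturbation on
$\{\psi>\tau\}$, which keeps $\psi$ strongly plurisubharmonic on $S_k$, both
restrictions are Morse functions there and $d\psi\ne0$ on $bM\cap\{\psi\ge\tau\}$.

By Morse theory on manifolds with boundary (see \cite{Laudenbach2011}), $M$ is
obtained up to homotopy from $M\cap\{\psi\le\tau\}$ by attaching cells of two
kinds. An interior critical point gives a cell whose dimension is its index,
and this is at most $k$ by plurisubharmonicity. A critical point of
$\psi|_{bM}$ gives a cell only if $d\psi=-\lambda\,d\rho$ there with
$\lambda>0$, and its dimension is then the index of $\psi|_{bM}$. Such a point
is critical for the strongly plurisubharmonic function $\psi+\lambda\rho$ on
$S_k$, which differs from $\psi$ by a constant on $bM$. So this index is also
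at most $k$. Since the fibres over $M$ are $(k-1)$-connected, the section of
$Z$ over $M\cap\{\psi\le\tau\}$ extends to $M$. This gives the extension to $C_k$.

After the last step we have a continuous map on $Y(s_2)$ which avoids $\Sigma$
and equals $a_0$ near $Y(s_0)$. Apply Theorem \ref{th:Oka} on the Stein space
$\{\rho<s_2\}$ with $C=Y(s_0)$.
\end{proof}

\section{The main new tool: $G$-equivariant almost proper maps}\label{sec:tool}

Under condition (a) of Theorem \ref{th:Bishop}, a generic equivariant map has
no zeros on a given invariant compact real hypersurface. We need a lower bound
for its size there. Like Bishop \cite{Bishop1961}, we use $k$-th powers of
functions defining an analytic polyhedron, which gain a factor exponential in
$k$. We show that general position costs only a power of $k$, even near points
where the stabiliser jumps. Quantitative general position of a much finer kind
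is due to Yomdin \cite{Yomdin1983} and Donaldson \cite{Donaldson1996}. Here a
volume estimate suffices.

\begin{lemma}\label{lem:wall}
Assume that $\dim U^{G_x}\ge d(x)$ for all $x\in X$. For every compact set
$C\subset X$ there are a $G$-invariant open set $D$ with $C\subset D\Subset X$
and maps $s_k\in\Oscr_G(X,U)$ such that
\[
	\max_C|s_k|\to0\quad\text{and}\quad\min_{bD}|s_k|\to\infty
	\qquad\text{as }k\to\infty.
\]
\end{lemma}

\begin{proof}
Put $N=|G|$. By \eqref{eq:induced} we may regard $X$ as a closed invariant
submanifold of a $G$-module $E$, and we measure distances in $E$. Generators
of the algebra of invariant polynomials give a proper map
$\varphi=(\varphi_1,\ldots,\varphi_\nu):E\to\C^\nu$. After rescaling, we have
$|\varphi_i|\le1/2$ on $C$. Choose a regular value $R\ge2\sqrt\nu$ of
$|\varphi|$ on $X$ and set
\[
	D=X\cap\{|\varphi|<R\},\qquad S=X\cap\{|\varphi|=R\}=bD.
\]
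Then $S$ is a compact invariant real hypersurface in $X$, and
$\Phi:=\max_i|\varphi_i|\ge2$ on $S$. The gradient of an invariant function is
tangent to each $X^H$. Hence $S^H$ is a compact manifold, and its real
dimension at a point $x$ with $G_x=H$ is
\begin{equation}\label{eq:dimS}
	2d(x)-1\le2\dim U^H-1.
\end{equation}
The constants $c_1,c_2,\ldots$ below do not depend on $k$, $\eta$, or $x\in S$.

\smallskip
\noindent\textbf{Step 1: Interpolation with bounds.}
Let $T$ be the finite-dimensional space of equivariant polynomial maps
$E\to U$ of degree less than $N$, with a Hermitian norm. For $x\in S$ set
\[
	\delta(x)=\min\bigl(\{1\}\cup\{|\gamma x-x|:\gamma\in G\setminus G_x\}\bigr).
\]
Given $u\in U^{G_x}$, consider
\[
	P(z)=\prod_{y\in Gx\setminus\{x\}}\frac{\langle z-y,x-y\rangle}{|x-y|^2},
	\qquad
	t(z)=\frac1{|G_x|}\sum_{\gamma\in G}P(\gamma^{-1}z)\,\gamma u.
\]
The polynomial $P$ equals $1$ at $x$ and vanishes on the rest of the orbit.
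Thus $t\in T$ and
\begin{equation}\label{eq:Lagrange}
	t(x)=u,\qquad \|t\|\le c_1\delta(x)^{-N}|u|.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Random maps.}
Choose $t_1,\ldots,t_\nu$ independently and uniformly in the unit ball of $T$,
and put
\[
	s_k=\sum_{i=1}^\nu\varphi_i^k\,t_i\in\Oscr_G(X,U),
	\qquad \hat s_k=\Phi^{-k}s_k\ \ \text{on }S.
\]
The functions $\varphi_i/\Phi$ are Lipschitz on $S$ and bounded by $1$. Hence
$\hat s_k$ is Lipschitz on $S$ with constant $c_2k$, for every choice of the
$t_i$.

Let $x\in S$ and $r=\dim U^{G_x}$. Pick $i$ with $|\varphi_i(x)|=\Phi(x)$ and
fix all $t_j$ with $j\ne i$. The inequality $|\hat s_k(x)|\le2\eta$ confines
$t_i(x)$ to a ball of radius $2\eta$ in $U^{G_x}$. By \eqref{eq:Lagrange}, the
component of $t_i$ orthogonal to the kernel of evaluation at $x$ then lies in
a ball of radius $2c_1\delta(x)^{-N}\eta$ in an $r$-dimensional complex space.
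Therefore
\begin{equation}\label{eq:prob}
	\Prob\bigl\{|\hat s_k(x)|\le2\eta\bigr\}
	\le c_3\bigl(\delta(x)^{-N}\eta\bigr)^{2r},\qquad \eta>0.
\end{equation}

\smallskip
\noindent\textbf{Step 3: Induction on the order of the stabiliser.}
Let $S(l)=\{x\in S:|G_x|\ge l\}$. We claim that for $l=N+1,N,\ldots,1$ there
is a number $e_l\ge0$ such that
\begin{equation}\label{eq:claim}
	\Prob\bigl\{|\hat s_k|\ge k^{-e_l}\text{ everywhere on }S(l)\bigr\}\to1
	\qquad\text{as }k\to\infty.
\end{equation}
For $l=N+1$ the set is empty, and we take $e_{N+1}=0$. Assume the claim for
$l+1$, and put
\[
	b=e_{l+1}+2,\qquad e_l=2(1+bN)\dim U+1,\qquad \eta=k^{-e_l}.
\]
Fix a subgroup $H$ of order $l$. We split $S\cap X_H$ into two parts.

First let $x\in S\cap X_H$ satisfy $\delta(x)<k^{-b}$. Choose $\gamma\notin H$
with $|\gamma x-x|<k^{-b}$, and let $K$ be the group generated by $H$ and
$\gamma$. Every element of $K$ is a product of at most $N$ elements of
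$H\cup\{\gamma\}$, so it moves $x$ by less than $Nk^{-b}$. The barycentre of
$Kx$ is thus a $K$-fixed point of $E$ within distance $Nk^{-b}$ of $x$. For
large $k$, independently of $x$, it has a unique nearest point $x'$ in the
compact submanifold $S$. By uniqueness $x'$ is fixed by $K$, so
$x'\in S(l+1)$, and $|x-x'|\le2Nk^{-b}$. On the event in \eqref{eq:claim} for
$l+1$ we obtain, for large $k$,
\[
	|\hat s_k(x)|\ge k^{-e_{l+1}}-2Nc_2k^{1-b}
	\ge\tfrac12k^{-e_{l+1}}\ge\eta.
\]

Now consider $\Gamma=\{x\in S\cap X_H:\delta(x)\ge k^{-b}\}$, which we may
assume to be nonempty, and let $r=\dim U^H$. Choose a maximal subset of
$\Gamma$ whose points are at mutual distance at least $\eta/(c_2k)$. By
\eqref{eq:dimS} it has at most $c_4(k/\eta)^{2r-1}$ points. If
$|\hat s_k|>2\eta$ at all of them, then $|\hat s_k|\ge\eta$ on $\Gamma$. By
\eqref{eq:prob}, the probability that this fails is at most
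\[
	c_3c_4\,(k/\eta)^{2r-1}\bigl(k^{bN}\eta\bigr)^{2r}
	\le c_3c_4\,\eta\,k^{2r(1+bN)}\le c_3c_4/k.
\]
There are finitely many subgroups $H$, so \eqref{eq:claim} holds for $l$.

Since $S(1)=S$, for every large $k$ some choice of $t_1,\ldots,t_\nu$ gives
$|s_k|\ge2^kk^{-e_1}$ on $S$. Every choice gives $|s_k|\le c_52^{-k}$ on $C$.
\end{proof}

\begin{corollary}\label{cor:walls}
Under the hypothesis of Lemma \ref{lem:wall}, the maps $f\in\Oscr_G(X,U)$ with
the following property form a residual set.
\begin{enumerate}[\rm (W)]
\item For every compact set $C\subset X$ and every $r>0$ there is a
$G$-invariant open set $D$ with $C\subset D\Subset X$ and $|f|>r$ on $bD$.
\end{enumerate}
\end{corollary}

\begin{proof}
For fixed $C$ and $r$ the condition is open. It is also dense: given $f$,
apply Lemma \ref{lem:wall} to an arbitrarily large compact set containing $C$
and consider $f+s_k$. It suffices to impose the condition for a sequence of
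compact sets exhausting $X$ and for integer values of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Bishop}]
Assume (a), and let $f$ satisfy (W). Given $r>0$ and a point $x$ with
$|f(x)|\le r$, choose $D$ for $C=\{x\}$. The component of $\{|f|\le r\}$
containing $x$ misses $bD$, so it lies in $D$ and is compact. Thus $f$ is
almost proper, and Corollary \ref{cor:walls} gives (c). Baire's theorem shows
that (c) implies (b). Finally, the fibres of an almost proper holomorphic map
on a Stein manifold are discrete, because their components are compact
analytic sets. An equivariant map sends $X^H$ to $U^H$, so (b) implies (a).
\end{proof}

\section{Main lemmas}\label{sec:lemmas}

\subsection{A general position lemma}
We need transversality only along the individual manifolds $X_H$, where it
follows from the usual parametric argument.

\begin{lemma}\label{lem:generic}
For all $f$ in a residual subset of $\Oscr_G(X,U)$, the following hold for
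every subgroup $H$ and every connected component $M$ of $X_H$, with $d=\dim M$.
\begin{enumerate}[\rm (T1)]
\item For every subgroup $K\supsetneq H$, the set $\{x\in M:f(x)\in U^K\}$ is
empty or a submanifold of dimension $d-\dim U^H+\dim U^K$.
\item Let $\chi$ be an irreducible $H$-module, $t=m_\chi(T_xX)$ for $x\in M$,
and $u=m_\chi(U)$. For every $i\ge1$, the set
$\{x\in M:m_\chi(\ker df_x)=i\}$ is empty or a locally closed submanifold of
dimension $d-i(u-t+i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $x\mapsto(f(x),df_x)$ is a section of the holomorphic vector bundle
\[
	J=U^H\oplus\Hom_H(TX|_M,U)\longrightarrow M.
\]
By Schur's lemma, $\Hom_H(T_xX,U)$ is the direct sum over $\chi$ of the spaces
of linear maps from $\Hom_H(\chi,T_xX)\cong\C^t$ to $\Hom_H(\chi,U)\cong\C^u$.
The maps $\C^t\to\C^u$ with $i$-dimensional kernel, if there are any, form a
submanifold of codimension $i(u-t+i)$. Hence (T1) and (T2) hold if the section
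is transverse to finitely many locally closed submanifolds of $J$.

By Lemma \ref{lem:jets}, over any compact subset of $M$ the bundle $J$ is
spanned by the sections coming from a finite-dimensional subspace of
$\Oscr_G(X,U)$. By Sard's theorem, transversality along a compact subset of
one of our submanifolds is therefore an open and dense condition on $f$.
Countably many such conditions suffice.
\end{proof}

\subsection{The $G$-equivariant extension lemma}
Let $X,U,W$ satisfy the hypotheses of Theorem \ref{th:general}. By (a), the
inequality in (c) also holds for the trivial module $\chi$. Using Corollary
\ref{cor:walls} and Lemma \ref{lem:generic}, we fix a map $f\in\Oscr_G(X,U)$
with properties (W), (T1), and (T2).

\begin{definition}\label{def:admissible}
Let $C\subset X$ be a compact invariant set. An equivariant holomorphic map
$g$ from an invariant neighbourhood of $C$ to $W$ is \emph{admissible on $C$}
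if $g$ has no zeros on $C$, the map $(f,g)$ is injective on $C$, and its
differential is injective at every point of $C$.
\end{definition}

Such a map is also admissible on some compact invariant neighbourhood of $C$.
We exclude zeros so that $g$ can be made large by scaling. Translation cannot
be used for this purpose, since $W^G$ may be zero.

\begin{lemma}\label{lem:extension}
Let $D\Subset X$ be an invariant open set with $|f|>r>0$ on $bD$, and write
$P(s)=\{x\in D:|f(x)|\le s\}$ for $s\le r$.
\begin{enumerate}[\rm (a)]
\item There is a map which is admissible on $P(r)$.
\item If $0<r_0<r$, then every map admissible on $P(r_0)$ can be approximated
uniformly on $P(r_0)$ by maps admissible on $P(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\subset U$ be an open ball centred at $0$ whose radius is greater than
$r$ and less than $\min_{bD}|f|$. Put $P=D\cap f^{-1}(B)$. The map $f:P\to B$
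is proper, and hence finite because $X$ is Stein. Let $Y=B/G$, and let
$p:P\to Y$ be the induced finite map.

\smallskip
\noindent\textbf{Step 1: Passing to the orbit space.}
The sheaf $\Omega\mapsto\Oscr_G(p^{-1}(\Omega),W)$ on $Y$ is a direct summand
of $p_*\Oscr_P\otimes W$, so it is coherent. After shrinking $B$ slightly,
Cartan's Theorem A gives maps $\sigma_1,\ldots,\sigma_\ell\in\Oscr_G(P,W)$
generating all its stalks. Repeating generators if necessary, we assume that
$\ell\ge\dim U+2$. By Theorem B, every $g\in\Oscr_G(p^{-1}(\Omega),W)$ with
$\Omega\subset Y$ open and Stein has the form
\begin{equation}\label{eq:g}
	g=\sum_{i=1}^\ell(a_i\circ p)\,\sigma_i,
	\qquad a=(a_1,\ldots,a_\ell):\Omega\to\C^\ell\ \text{holomorphic}.
\end{equation}
For a constant vector $a\in\C^\ell$, write $\sigma_a=\sum_ia_i\sigma_i$. The
differential of $a_i\circ p$ vanishes on $\ker df_x$. Hence the map
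\eqref{eq:g} satisfies
\begin{equation}\label{eq:freeze}
	g(x)=\sigma_{a(y)}(x),\qquad
	dg_x=d(\sigma_{a(y)})_x\ \text{ on }\ker df_x,
	\qquad\text{where }y=p(x).
\end{equation}
Define
\[
	\Sigma=(Y\times\{0\})\cup
	\bigl\{(y,a)\in Y\times\C^\ell:
	\sigma_a\text{ is not admissible on }p^{-1}(y)\bigr\}.
\]
Its fibres are cones. Points in different fibres of $p$ are separated by $f$.
So, by \eqref{eq:freeze}, the map \eqref{eq:g} is admissible on $P(s)$ if and
only if $a$ avoids $\Sigma$ over $Y(s^2)$. Both parts of the lemma now follow
from Lemma \ref{lem:avoid}, once we have checked its hypotheses.

\smallskip
\noindent\textbf{Step 2: The set $\Sigma$ is closed and analytic.}
The map
\[
	\Psi:P\times\C^\ell\to B\times W\times\C^\ell,\qquad
	\Psi(x,a)=\bigl(f(x),\sigma_a(x),a\bigr),
\]
is finite. Let $A$ be the support of the coherent cokernel of
$\Oscr\to\Psi_*\Oscr$. By Nakayama's lemma, $A$ consists of the points which
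have either several preimages or a preimage at which $d\Psi$ is not injective.
Also, $d\Psi_{(x,a)}$ is injective exactly when $d(f,\sigma_a)_x$ is. Thus
$\Sigma$ is the union of $Y\times\{0\}$ and the image of the closed analytic
set $\Psi^{-1}(A)\cup\{\sigma_a(x)=0\}$ under the finite map
$p\times\mathrm{id}$.

\smallskip
\noindent\textbf{Step 3: The codimension of the fibres.}
Let $\mathscr M$ be the countable family of manifolds consisting of the
components of all $X_H$ and the nonempty sets in (T1) and (T2).

Fix $y\in p(P)$, and let $x_1,\ldots,x_s$ be any representatives of the orbits
in $p^{-1}(y)$. Taking values and restricted differentials of $\sigma_a$
defines a linear map
\begin{equation}\label{eq:ev}
	\C^\ell\longrightarrow\bigoplus_{i=1}^s
	\Bigl(W^{G_{x_i}}\oplus\Hom_{G_{x_i}}(\ker df_{x_i},W)\Bigr).
\end{equation}
This map is surjective. Indeed, $\ker df_{x_i}$ has an invariant complement in
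$T_{x_i}X$, so by Lemma \ref{lem:jets} any element on the right comes from some
$g\in\Oscr_G(X,W)$. By \eqref{eq:g} and \eqref{eq:freeze} it also comes from
$\sigma_{a(y)}$. We may therefore compute codimensions in the target of
\eqref{eq:ev}.

The fibre $\Sigma_y$ is a finite union of algebraic sets of the four kinds
listed below. Each involves a point $x\in p^{-1}(y)$, and we write $H=G_x$ and
$d=d(x)$. In each case we show that the codimension $c$ satisfies
\begin{equation}\label{eq:ce}
	c\ge q(e)\quad\text{for some $e\ge0$ such that $x$ lies on a member of
	$\mathscr M$ of dimension $\le e$.}
\end{equation}

\smallskip
\noindent\emph{Zeros.} The condition $\sigma_a(x)=0$ has codimension
$\dim W^H\ge q(d)$, by hypothesis (a) of Theorem \ref{th:general}. Take $e=d$.

\smallskip
\noindent\emph{Double points in different orbits.} Suppose that $x'\notin Gx$
and $f(x')=f(x)$. The condition $\sigma_a(x)=\sigma_a(x')$ has codimension
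$\dim(W^H+W^{G_{x'}})\ge q(d)$. Again take $e=d$.

\smallskip
\noindent\emph{Double points in one orbit.} Let $\gamma\notin H$, and let $K$
be generated by $H$ and $\gamma$. The map $(f,\sigma_a)$ takes the same value
at $x$ and $\gamma x$ exactly when $f(x)\in U^K$ and $\sigma_a(x)\in W^K$. By
(T1), the first condition places $x$ on a member of $\mathscr M$ of dimension
$e=d-\dim U^H+\dim U^K$. The second has codimension $\dim W^H-\dim W^K$, which
is at least $q(e)$ by hypothesis (b).

\smallskip
\noindent\emph{Ramification.} The restriction of $d(\sigma_a)_x$ to
$\ker df_x$ fails to be injective exactly when this happens on some isotypic
component. Let $\chi$ occur in $\ker df_x$ with multiplicity $i\ge1$, and let
$t,u,w$ be its multiplicities in $T_xX,U,W$. Put
\[
	j=i-\max\{0,t-u\}\ge0,\qquad e=d-j^2.
\]
Both $i$ and $u-t+i$ are at least $j$. So by (T2), $x$ lies on a member of
$\mathscr M$ of dimension at most $e$, and in particular $e\ge0$. Hypothesis
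(c) gives
\[
	w-i+1\ge q(d)+1-j.
\]
If $j\le1$, the right side is at least $q(d)\ge q(e)$. If $j\ge2$, then
$\fl{j^2/2}\ge j$, and hence
\[
	q(d)+1-j\ge\fl{e/2}+\fl{j^2/2}+2-j\ge\fl{e/2}+2\ge q(e).
\]
In particular $w>i$. The noninjective linear maps $\C^i\to\C^w$ therefore
have codimension $c=w-i+1\ge q(e)$.

\smallskip
This proves \eqref{eq:ce}. Since $q(e)\ge2$ for $e\ge0$, we have
$\codim\Sigma_y\ge2$. If $2\codim\Sigma_y\le k$, then one of the sets above
has $e<2q(e)\le2c\le k$. So $y\in p(M\cap P)$ for some $M\in\mathscr M$ of
dimension less than $k$.

Finally, if $y\notin p(P)$, then $\Sigma_y=\{0\}$ has codimension
$\ell\ge2$. The inequality $2\ell\le k$ forces $\dim B<k$, and $Y$ is the
image of $B$. Thus conditions (i) and (ii) of Lemma \ref{lem:avoid} hold.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $f$ be the map fixed before Definition \ref{def:admissible}. By (W) we can
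choose inductively an increasing sequence $r_j\to\infty$ of positive numbers
and invariant open sets $D_1\Subset D_2\Subset\cdots\Subset X$ exhausting $X$
such that
\[
	|f|>r_j\ \text{ on }bD_j,\qquad |f|<r_{j+1}\ \text{ on }\overline D_j.
\]
Define the compact invariant sets
\[
	P_j=\{x\in D_j:|f(x)|\le r_j\},\qquad
	Q_j=\{x\in D_{j+1}\setminus\overline D_j:|f(x)|\le r_j\},
\]
and let $P_0=\varnothing$. The sets $P_j$ exhaust $X$, each lies in the
interior of the next, and
\begin{equation}\label{eq:PQ}
	\{x\in D_{j+1}:|f(x)|\le r_j\}=P_j\cup Q_j,\qquad P_j\cap Q_j=\varnothing.
\end{equation}
Put $\epsilon_0=1$. We construct maps $g_j$ and numbers $\epsilon_j>0$ with
the following properties for $j\ge1$.
\begin{enumerate}[\rm (a$_j$)]
\item $g_j$ is admissible on $P_j$.
\item $\epsilon_j<\epsilon_{j-1}/2$, and $(f,g)$ is an injective immersion on
$P_{j-1}$ for every holomorphic map $g:X\to W$ with $|g-g_j|\le2\epsilon_j$ on
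$P_j$.
\item $|g_{j+1}-g_j|<\epsilon_j$ on $P_j$.
\item $|g_{j+1}|>j+1$ on $Q_j$.
\end{enumerate}

Lemma \ref{lem:extension}(a) gives $g_1$. Suppose that $g_j$ has been found.
Injective immersions on a compact set are stable under uniformly small
holomorphic perturbations on a neighbourhood of it. So we can choose
$\epsilon_j$ satisfying (b$_j$). By Lemma \ref{lem:extension}(a) there is a
map $h$ admissible on $P_{j+1}$. It has no zeros on $Q_j$, so for a large
number $\lambda>0$ we have
\[
	|\lambda h|>j+2+\max_{P_j}|g_j|\quad\text{on }Q_j.
\]
Consider the map equal to $g_j$ near $P_j$ and to $\lambda h$ near $Q_j$. It
is admissible on each of the two sets, and its values on them have different
norms. Hence it is admissible on the set \eqref{eq:PQ}. Lemma
\ref{lem:extension}(b), with $D=D_{j+1}$, $r_0=r_j$, and $r=r_{j+1}$,
approximates it within $\epsilon_j$ by a map $g_{j+1}$ admissible on
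$P_{j+1}$. This gives (a$_{j+1}$), (c$_j$), and (d$_j$).

The sequence $g_j$ converges locally uniformly to a map $g\in\Oscr_G(X,W)$
with $|g-g_j|\le2\epsilon_j$ on $P_j$. By (b$_j$), the map $(f,g)$ is an
injective immersion on $X$. Let $x\in P_{j+1}\setminus P_j$. By \eqref{eq:PQ},
either $|f(x)|>r_j$, or $x\in Q_j$ and then $|g(x)|>j$ by (d$_j$). So $(f,g)$
is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}(a)]
For a subgroup $H$ of index $\iota$ and an irreducible $H$-module $\chi$ we
have
\begin{equation}\label{eq:regular}
	m_\chi(\C[G])=\iota\dim\chi,\qquad \dim\C[G]^H=\iota.
\end{equation}
Let $\alpha$ be the least integer such that $d(x)\le\alpha[G:G_x]$ for all
$x\in X$. Since $d(x)=n$ at generic points, $\alpha\ge1$. Put
\[
	\beta=m-\alpha,\qquad U=\C[G]^\alpha,\qquad W=\C[G]^\beta.
\]
At some point $x$ we have $d(x)>(\alpha-1)[G:G_x]$. Using this point and the
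trivial module in \eqref{eq:mu}, we get $\mu(X)>\alpha-1+\fl{(\alpha-1)/2}$.
As $m\ge\mu(X)+2$ is an integer, it follows that
\begin{equation}\label{eq:beta}
	\beta\ge\fl{(\alpha-1)/2}+2\ge\max\{2,\alpha/2+1\}.
\end{equation}

We check the hypotheses of Theorem \ref{th:general} at a point $x$ with
stabiliser $H$ of index $\iota$ and with $d=d(x)\le\alpha\iota$. By
\eqref{eq:regular} and \eqref{eq:beta},
\[
	\dim U^H=\alpha\iota\ge d,\qquad
	\dim W^H=\beta\iota\ge\max\{2,d/2+1\}\ge q(d).
\]
This is (a). If $K\supsetneq H$, then $\iota\ge2$ and $[G:K]\le\iota/2$. Hence
$e:=d-\dim U^H+\dim U^K\le\alpha\iota/2$, while
\[
	\dim W^H-\dim W^K\ge\beta\iota/2\ge\max\{2,\alpha\iota/4+1\}\ge q(e).
\]
This is (b). Finally, let $\chi$ occur in $T_xX$. Then
$m_\chi(W)\ge\beta\iota\ge q(d)$, and \eqref{eq:mu} gives
\[
	m_\chi(U)+m_\chi(W)=m\iota\dim\chi
	\ge m_\chi(T_xX)+\fl{d/2}+2\ge m_\chi(T_xX)+q(d).
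\]
These two inequalities together are (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}(b)]
We apply Forster's Chern class obstruction \cite{Forster1970} to one isotypic
component. Let $x$ and $\chi$ attain the maximum in \eqref{eq:mu}. Put
\[
	H=G_x,\qquad d=d(x),\qquad k=\fl{d/2},\qquad t=m_\chi(T_xX),
\]
and write $T_xX=\C^d\oplus F$ with $F^H=0$. We shall choose a connected
$d$-dimensional Stein manifold $M$ with trivial $H$-action and a holomorphic
$H$-vector bundle $\mathcal F\to M$ with fibre $F$. The total space of
$\mathcal F$ is Stein, and we set
\[
	X'=G\times_H\mathcal F.
\]
Its slice types are those of $G\times_HT_xX$. By scaling in $T_xX$ and
linearising the action at $x$, we see that they all occur in $X$.

Let $E=\Hom_H(\chi,TX'|_M)$, a vector bundle of rank $t$ on $M$. We arrange
that the component of $c(E)^{-1}$ in $H^{2k}(M;\Z)$ is nonzero, where $c$ is
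the total Chern class.

If $\chi$ is trivial, then $E=TM$. Take Forster's manifold
$M=M_1^k\times\C^{d-2k}$, where $M_1$ is the complement of a smooth conic in
$\CP^2$, and let $\mathcal F=M\times F$. The surface $M_1$ is homotopy
equivalent to the real projective plane, and $c(TM_1)=1+\xi$, where $\xi$
generates $H^2(M_1;\Z)=\Z/2$. The component in question is the product
$\xi_1\cdots\xi_k$, whose reduction modulo $2$ is nonzero.

If $\chi$ is nontrivial, take
\[
	M=\Bigl\{([z],[w])\in\CP^k\times\CP^k:\sum_{i=0}^kz_iw_i\ne0\Bigr\}
	\times\C^{d-2k}.
\]
This is an affine manifold, and $([z],[w],\zeta)\mapsto[z]$ is a homotopy
equivalence onto $\CP^k$. Let $L$ be the pullback of the hyperplane bundle.
Write $F=(\chi\otimes\C^t)\oplus F'$ and put
$\mathcal F=\bigl(\chi\otimes(L\oplus\C^{t-1})\bigr)\oplus F'$, with $\C^{t-1}$
and $F'$ regarded as product bundles. Then $E=L\oplus\C^{t-1}$, and the
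component in question is $(-c_1(L))^k\ne0$.

The differential of an equivariant immersion of $X'$ in a $G$-module $V$ embeds
$E$ in the trivial bundle with fibre $\Hom_H(\chi,V)$. The quotient has total
Chern class $c(E)^{-1}$, so its rank is at least $k$. Thus $m_\chi(V)\ge t+k$.
For $V=\C[G]^m$, this and \eqref{eq:regular} give $m\ge\mu(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prime}]
Assume (b). The module $V$ is a sum of characters, at least
$q(n)=\fl{n/2}+1$ of which are nontrivial. Let $W$ be the sum of $q(n)$
nontrivial ones and $U$ the sum of all the others. Then $\dim U\ge n$ and
$W^G=0$. For a free action we have $H=\{1\}$ and $d=n$ at every point, and the
only larger subgroup is $K=G$. Conditions (a) and (b) of Theorem
\ref{th:general} hold, and (c) is vacuous. This proves (a).

Conversely, assume (a). By \cite{Forster1970} there is an $n$-dimensional
Stein manifold $M$ with no proper holomorphic embedding in $\C^{\fl{3n/2}}$.
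Applying (a) to $G\times M$ gives $\dim V\ge\fl{3n/2}+1$. Next, let $p=|G|$,
and let $G$ act by multiplication by $p$-th roots of unity on
\[
	X=\{z\in\C^{n+1}:z_0^p+\cdots+z_n^p=1\}.
\]
The action is free, and the Stein manifold $X$ is $(n-1)$-connected
\cite[Sec.~9]{Milnor1968}. An injective equivariant map $X\to V$ misses $V^G$.
It therefore induces an equivariant map from $X$ to the unit sphere of the
orthogonal complement of $V^G$. This sphere has dimension $2c-1$, where
$c=\dim V-\dim V^G$, and $G$ acts freely on it. By Dold's theorem
\cite{Dold1983}, there is no equivariant map from an $(n-1)$-connected
$G$-space to a free $G$-complex of dimension less than $n$. Hence
$2c-1\ge n$, that is, $c\ge\fl{n/2}+1$.
\end{proof}

\end{document}
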